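\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Inv}{Inv}

\begin{document}

\title[Specht modules in blocks of arbitrary weight]
{On the structure of Specht modules \\ in blocks of arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of odd characteristic $p$. To every partition $\lambda$ we attach a poset $\LL(\lambda)$, read off from its hooks of length divisible by $p$. We show that the Specht module $S^\lambda$ has Loewy length at least $|\LL(\lambda)|+1$, and that the order ideals of $\LL(\lambda)$ give distinct composition factors of multiplicity one. There is no restriction on the weight $w$ of the block. If $\lambda$ is $(p-1)$-regular and $(p-1)$-restricted, then $S^\lambda$ has Loewy length at least $w+1$ and its projective cover has Loewy length at least $2w+1$. Almost every Specht module for $\Sigma_n$ has Loewy length at least $cn$ and at least $2^{c\sqrt n}$ composition factors of multiplicity one. The results also hold for Hecke algebras.
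\end{abstract}

\maketitle

\section{Introduction}

Chuang and Tan \cite{CT1} show that, for odd $p$, a Specht module of weight $2$ has Loewy length $3$ precisely when its partition is $p$-regular and $p$-restricted. For $p\ge5$, Rosas \cite{R} shows that such partitions of weight $3$ give Loewy length $4$, and finds the Loewy length of every Specht module in the principal block of $F\Sigma_{3p}$. The radical series are also known in Rouquier blocks of weight less than $p$ \cite{CT2}. These results point to the value $w+1$ in weight $w$. They are tied to Martin's conjecture that the projective indecomposable modules of weight $w<p$ have Loewy length $2w+1$, which Tan \cite{T} proved for $w=3$.

All of this work depends on detailed knowledge of the decomposition numbers. Such knowledge is not available in general, even for $w<p$, since James's conjecture is false \cite{W}. Our goal is to obtain submodule structure for every Specht module without it.

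Throughout, $F$ is any field and $\HH_n$ is the Iwahori--Hecke algebra of $\Sigma_n$ over $F$, with quantum characteristic $3\le e<\infty$. The main case is $\HH_n=F\Sigma_n$, where $e=p=\operatorname{char}F$. We number the rows and columns of a Young diagram from $0$.

\begin{defn}\label{def:label}
Suppose the hook of $\lambda$ at the node $(r,c)$ has arm length $a$ and leg length $l$. The hook is \emph{balanced} if
\[
e\mid a+l+1,\qquad a<(e-1)l,\qquad l<(e-1)a .
\]
Its \emph{label} is the pair $\big((e-1)r+c+a,\ r+(e-1)c+l\big)$. We write $\LL(\lambda)$ for the set of labels of the balanced hooks of $\lambda$.
\end{defn}

A partial order on $\LL(\lambda)$ is defined in Section \ref{section:paths}. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\lambda$ be any partition.
\begin{enumerate}
\item The Loewy length of $S^\lambda$ is at least $|\LL(\lambda)|+1$.
\item The number of simple modules $D$ with $[S^\lambda:D]=1$ is at least the number of order ideals of $\LL(\lambda)$.
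\end{enumerate}
\end{thm}

Both parts come from one family of submodules with explicit generators, and the generators do not depend on $F$. We draw two consequences.

First, let $\lambda$ be $(e-1)$-regular and $(e-1)$-restricted, of any weight $w$. Then $S^\lambda$ has Loewy length at least $w+1$, with equality whenever James's conjecture holds for the block. The projective cover of $D^\lambda$ has Loewy length at least $2w+1$, which is one of the two inequalities in Martin's conjecture for this module. The lower bounds hold for non-abelian defect groups as well.

Second, there is $c>0$ such that for almost all partitions $\lambda$ of $n$ the Loewy length of $S^\lambda$ is at least $cn$, and at least $2^{c\sqrt n}$ entries in row $\lambda$ of the decomposition matrix equal $1$. Up to the value of $c$, the first estimate is best possible in characteristic zero and the second is best possible over every field.

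Part (2) extends James's regularisation theorem \cite{J}, which gives one factor of multiplicity one, and a second by conjugation. The hooks of length divisible by $e$ which are not balanced are the \emph{steep} and \emph{shallow} hooks of Fayers \cite{F2}, who computed the degree of James's factor in \cite{F1}. Detecting a composition factor by an extremal residue sequence is a standard idea; see \cite{BK3,KL}. In characteristic zero, Chuang, Miyachi and Tan \cite{CMT} describe generic decomposition numbers by parallelotopes. The new step here is to deform one of James's two systems of ladders into the other, through extremal sequences whose tableaux increase in the weak Bruhat order.

Section \ref{section:prelim} collects background. In Section \ref{section:paths} we construct the tableaux, and in Section \ref{section:sub} the submodules. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{section:loewy} and \ref{section:bound}, together with their consequences. Section \ref{section:conclude} says what remains open.

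\section{Preliminaries}\label{section:prelim}

\subsection{Young diagrams, ladders and hooks}
We identify a partition $\lambda=(\lambda_0,\lambda_1,\dots)$ with the set of nodes $(r,c)$ such that $r\ge0$ and $0\le c<\lambda_r$. It is \emph{$k$-restricted} if $\lambda_r-\lambda_{r+1}<k$ for all $r$, and \emph{$k$-regular} if its conjugate $\lambda'$ is $k$-restricted. Its \emph{weight} is the number of its hooks of length divisible by $e$.

The residue of a node is $\res(r,c)=c-r\in\mathbb Z/e\mathbb Z$. Put
\[
\sigma(r,c)=(e-1)r+c,\qquad \tau(r,c)=r+(e-1)c .
\]
The level sets of $\sigma$ and $\tau$ are James's two systems of ladders. Transposition interchanges $\sigma$ and $\tau$ and negates residues. All congruences below are modulo $e$ unless stated otherwise. Every node $A$ satisfies
\begin{equation}\label{eq:basic}
\res A\equiv\sigma(A)\equiv-\tau(A),\qquad \tau(A)\le(e-1)\sigma(A),\qquad \sigma(A)\le(e-1)\tau(A).
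\end{equation}
Since $e(e-2)r=(e-1)\sigma-\tau$ and $e(e-2)c=(e-1)\tau-\sigma$, we have the following.

\begin{lem}\label{lem:above}
If $A\ne B$ are nodes with $\sigma(A)\le\sigma(B)$ and $\tau(A)\ge\tau(B)$, then $A$ is strictly above and strictly to the right of $B$.
\end{lem}

The hook at $(r,c)$ with arm length $a$ and leg length $l$ has \emph{hand} $(r,c+a)$ and \emph{foot} $(r+l,c)$. Its label is $(u,v)=(\sigma(\text{hand}),\tau(\text{foot}))$, and $u+v=e(r+c)+a+l$. Hence it is balanced if and only if
\begin{equation}\label{eq:balanced}
u+v\equiv-1,\qquad \tau(\text{hand})>v,\qquad \sigma(\text{foot})>u .
\end{equation}

\begin{lem}\label{lem:count}
Let $\lambda$ have weight $w$.
\begin{enumerate}
\item If $\lambda$ is $e$-regular and $e$-restricted, then it has $w$ balanced hooks.
\item If $\lambda$ is $(e-1)$-regular and $(e-1)$-restricted, then $|\LL(\lambda)|=w$.
\end{enumerate}
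\end{lem}

\begin{proof}
(1) For the hook at $(r,c)$ we have $\lambda_{r+l+1}\le c$, so $a+1=\lambda_r-c\le(e-1)(l+1)$. Thus $a+l+1<e(l+1)$. If $e$ divides $a+l+1$, it follows that $a+l+1\le el$, that is, $a<(e-1)l$. The other inequality follows by transposition.

(2) The value of $\sigma$ at the end of row $r$ is $(e-1)r+\lambda_r-1$, which now increases strictly with $r$. So the label of a hook determines its row. By transposition it also determines its column.
\end{proof}

\noindent\textbf{Example.} Let $e=5$ and $\lambda=(5,4,3,2,1)$. The balanced hooks are at $(0,2)$, $(1,1)$ and $(2,0)$. Their labels are $(4,10)$, $(7,7)$ and $(10,4)$.

\subsection{The grading}
For residues $i,j$, let $\epsilon(i,j)$ be $-2$ if $i=j$, be $1$ if $i=j\pm1$, and be $0$ otherwise. By \cite{BK1}, $\HH_n$ is a graded quotient of the Khovanov--Lauda--Rouquier algebra $R_n$ of type $A^{(1)}_{e-1}$. It is generated by orthogonal idempotents $1_\bi$, for $\bi\in(\mathbb Z/e\mathbb Z)^n$, and by elements $y_k$ and $\psi_k$. We have $\psi_k1_\bi=1_{s_k\bi}\psi_k$, and this element has degree $\epsilon(i_k,i_{k+1})$.

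All modules are finite-dimensional. We call $\bi$ a \emph{word} of $M$ if $1_\bi M\neq0$. We write $M\langle d\rangle$ for $M$ with its degrees raised by $d$.

\begin{prop}[\cite{KL}, \cite{BK2}]\label{prop:KLR}\
\begin{enumerate}
\item If $\bi=i_1^{m_1}\cdots i_t^{m_t}$, then $m_1!\cdots m_t!$ divides $\dim1_\bi M$ for every $\HH_n$-module $M$.
\item Every simple $\HH_n$-module $D$ has a grading for which the graded dimension of each $1_\bi D$ is symmetric about degree $0$. Every graded simple module is isomorphic to some $D\langle d\rangle$.
\end{enumerate}
\end{prop}

Part (1) holds because $1_\bi M$ is a module for a tensor product of nil-Hecke algebras, and the nil-Hecke algebra of rank $m$ is a matrix algebra of size $m!$ over its centre.

\subsection{Specht modules}
Let $S(\lambda)$ be the graded Specht module of \cite{BKW}. It is dual to the Specht module $S^\lambda$ of James and of Dipper and James. The two have the same Loewy length and the same composition factors, so we work with $S(\lambda)$.

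Let $T^\lambda$ be the tableau with $1,\dots,n$ entered along successive rows. For a standard $\lambda$-tableau $T$, let $\bi^T$ be its residue sequence and define $w_T\in\Sigma_n$ by $w_TT^\lambda=T$.

\begin{prop}[\cite{BKW}, Section 4]\label{prop:BKW}
There is a homogeneous vector $z\in S(\lambda)$ with the following property. For each standard $T$ choose any reduced expression $w_T=s_{k_1}\cdots s_{k_m}$, and put $v_T=\psi_{k_1}\cdots\psi_{k_m}z$. Then $v_T\in1_{\bi^T}S(\lambda)$, and the $v_T$ form a homogeneous basis of $S(\lambda)$. The degree $\deg T$ of $v_T$ does not depend on the choice.
\end{prop}

Let $\Inv(T)$ be the set of pairs of nodes $(A,B)$ such that $T^\lambda(A)<T^\lambda(B)$ and $T(A)>T(B)$.

\begin{lem}\label{lem:weak}
Let $T,T'$ be standard $\lambda$-tableaux with $\Inv(T)\subseteq\Inv(T')$. Then $1_{\bi^{T'}}\HH_nv_T\neq0$, and
\[
\deg T'-\deg T=\sum_{(A,B)\in\Inv(T')\setminus\Inv(T)}\epsilon(\res A,\res B).
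\]
\end{lem}

\begin{proof}
Inclusion of inversion sets is the weak order. So $w_{T'}$ has a reduced expression ending with the one chosen for $w_T$, and for this choice $v_{T'}\in\HH_nv_T$. Each additional $\psi_k$ creates one new inversion $(A,B)$ and adds $\epsilon(\res A,\res B)$ to the degree.
\end{proof}

We also need the following standard facts; see \cite{M}. Here $m$ is the Mullineux map.

\begin{prop}\label{prop:standard}
The algebra $\HH_n$ is symmetric, its simple modules are absolutely simple and self-dual, and its Cartan invariants are $\sum_\nu[S(\nu):D][S(\nu):D']$.
\begin{enumerate}
\item If $\lambda$ is $e$-regular, then $S(\lambda)$ has simple socle $D^\lambda$. This occurs once in $S(\lambda)$, and occurs in $S(\nu)$ only if $\nu\unlhd\lambda$.
\item If $\lambda$ is $e$-restricted, then $S(\lambda)$ has simple head $D^{m(\lambda')}$. This occurs once in $S(\lambda)$, and occurs in $S(\nu)$ only if $\nu\unrhd\lambda$.
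\end{enumerate}
\end{prop}

\subsection{Removing the first letters of a word}
The next result is used only in Section \ref{section:bound}.

\begin{prop}\label{prop:crystal}
Let $D$ be a graded simple $R_n$-module and $i$ a residue. Let $a\ge0$ be maximal such that some word of $D$ begins with $i^a$. There is a graded simple $R_{n-a}$-module $\pi_iD$ whose words are exactly the $\bj$ for which $i^a\bj$ is a word of $D$. Up to isomorphism and grading shift,
\[
\pi_i\pi_j=\pi_j\pi_i\ \text{ if }\epsilon(i,j)=0,\qquad
\pi_i\pi_j\pi_i=\pi_j\pi_i\pi_j\ \text{ if }\epsilon(i,j)=1 .
\]
\end{prop}

The first statement is \cite[Lemma 3.8]{KL}, with words read from the other end. By \cite{LV} the simple modules form the crystal $B(\infty)$, and $\pi_i$ is the maximal power of a Kashiwara raising operator. Each side of a displayed relation sends an element to the highest weight element of its $\{i,j\}$-component; see \cite{Li}.

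\section{Paths and their tableaux}\label{section:paths}

Fix a partition $\lambda$ of $n$, and put $L=en$. For integers $u,v\ge0$ let
\[
\lambda(u,v)=\{A\in\lambda:\ \sigma(A)<u\ \text{ or }\ \tau(A)<v\}.
\]
This is a partition, because $\sigma$ and $\tau$ increase along rows and down columns. It is empty for $u=v=0$, and it equals $\lambda$ for $u\ge L$.

A \emph{path} is a sequence $W$ of $L$ letters $\sx$ and $L$ letters $\sy$. To \emph{expand} $W$, cut it from the left into groups of $e-2$ letters (the last may be shorter) and put a letter $\sz$ in front of each group. Read the expanded path as a walk from $(0,0)$, in which $\sx$, $\sy$ and $\sz$ are the steps $(1,0)$, $(0,1)$ and $(1,1)$.

A step starting at $(u,v)$ is a $\sz$ exactly when $u+v\equiv0$. The other steps start at points with $u+v\not\equiv0,1$. If $k$ letters $\sz$ have been read on arrival at $(u,v)$, then $u,v\ge k$ and $u+v\le ke$. So every point of the walk satisfies
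\begin{equation}\label{eq:sector}
v\le(e-1)u,\qquad u\le(e-1)v .
\end{equation}
The \emph{residue} of a step starting at $(u,v)$ is $u$ for $\sx$, is $-v$ for $\sy$, and is $u\equiv-v$ for $\sz$.

\begin{lem}\label{lem:greedy}
Suppose a step of residue $i$ goes from $(u,v)$ to $(u',v')$. Then $\lambda(u',v')\setminus\lambda(u,v)$ is the set of all addable $i$-nodes of $\lambda(u,v)$ which lie in $\lambda$.
\end{lem}

\begin{proof}
By transposition we may assume that the step is $\sx$ or $\sz$, so that $i\equiv u$. A new node has $\sigma=u$, or else the step is $\sz$ and the node has $\tau=v$. Either way its residue is $i$, and the nodes above it and to its left lie in $\lambda(u,v)$.

Conversely, let $A=(r,c)\in\lambda$ be an addable $i$-node of $\lambda(u,v)$. Then $\sigma(A)\ge u$, $\tau(A)\ge v$ and $\sigma(A)\equiv u$.

Suppose $r>0$. The node above $A$ lies in $\lambda(u,v)$, so $\sigma(A)-(e-1)<u$ or $\tau(A)-1<v$. In the first case $\sigma(A)=u$. In the second case $\tau(A)=v$, which forces $u+v\equiv0$, so the step is $\sz$. In both cases $A$ is new.

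Suppose $r=0$. By \eqref{eq:sector} the node $(0,u)$ is not in $\lambda(u,v)$, so $c\le u$. As $\sigma(A)=c$, we get $\sigma(A)=u$, and again $A$ is new.
\end{proof}

Let the steps of the expanded path have residues $i_1,\dots,i_t$, and let them add $m_1,\dots,m_t$ nodes of $\lambda$. Some $m_k$ may be zero. Put
\[
\bi_W=i_1^{m_1}\cdots i_t^{m_t}.
\]
Let $T_W$ be the standard tableau which numbers the nodes step by step, and from top to bottom within each step. Its residue sequence is $\bi_W$. Define
\[
d(W)=\deg T_W-\sum_k\binom{m_k}{2}.
\]

\begin{lem}\label{lem:unique}
The standard $\lambda$-tableaux with residue sequence $\bi_W$ are the $m_1!\cdots m_t!$ tableaux obtained from $T_W$ by permuting the entries within each step. No standard $\lambda$-tableau has a residue sequence beginning with $i_1^{m_1}\cdots i_{k-1}^{m_{k-1}}i_k^{m_k+1}$.
\end{lem}

\begin{proof}
Adjacent nodes have different residues. So if several $i$-nodes are added in succession to a partition, they were all addable at the start. Both statements now follow from Lemma \ref{lem:greedy} by induction on the number of steps.
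\end{proof}

A \emph{flip} replaces two consecutive letters $\sx\sy$ of a path by $\sy\sx$. If these are preceded by $\xi$ letters $\sx$ and $\eta$ letters $\sy$, we say that the flip is at the \emph{cell} $(\xi,\eta)$. There are two kinds.
\begin{enumerate}
\item[(a)] If $e-2$ does not divide $\xi+\eta+1$, the two letters stay adjacent after expansion. They start at a point $(u,v)$ with $u+v\not\equiv0,\pm1$. We call this a \emph{square flip}.
\item[(b)] If $\xi+\eta+1=k(e-2)$, the expanded path changes by $\sx\sz\sy\to\sy\sz\sx$. These steps start at $(u,v)=(\xi+k,\eta+k)$, where $u+v=ke-1$. We call this the \emph{hexagon flip at} $(u,v)$.
\end{enumerate}
When $u+v=ke-1$, the conditions $u\ge k$ and $v\ge k$ are equivalent to
\begin{equation}\label{eq:strict}
v<(e-1)u,\qquad u<(e-1)v .
\end{equation}
So \eqref{eq:strict} holds at every hexagon flip.

Every $(u,v)\in\LL(\lambda)$ also satisfies \eqref{eq:strict}, by \eqref{eq:basic} and \eqref{eq:balanced}, and has $u,v<L$. It is therefore the position of a hexagon flip, whose cell is $(u-k,v-k)$ with $k=(u+v+1)/e$.

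Order the cells by
\[
(\xi,\eta)\preceq(\xi',\eta')\iff \xi\ge\xi'\text{ and }\eta\le\eta',
\]
and give $\LL(\lambda)$ the induced order. A path $W$ is reached from $\sx^L\sy^L$ by flipping once at each cell of an order ideal of $\{0,\dots,L-1\}^2$. This is the usual bijection between lattice paths and order ideals. Let $I(W)\subseteq\LL(\lambda)$ be the set of labels whose cells have been flipped. As $W$ varies, $I(W)$ runs through all order ideals of $\LL(\lambda)$.

The next proposition is the main calculation.

\begin{prop}\label{prop:flip}
Suppose $W'$ is obtained from $W$ by a flip. Then $\Inv(T_W)\subseteq\Inv(T_{W'})$. Moreover:
\begin{enumerate}
\item For a square flip, $d(W')=d(W)$. The residues of the steps change by $ij\to ji$, where $\epsilon(i,j)=0$.
\item For the hexagon flip at $(u,v)$, the difference $d(W')-d(W)$ is the number of balanced hooks of $\lambda$ with label $(u,v)$. The residues of the steps change by $iji\to jij$, where $\epsilon(i,j)=1$.
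\end{enumerate}
\end{prop}

\begin{proof}
Let the affected steps start at $(u,v)$, and put $i\equiv u$ and $j\equiv-v$. The two tableaux agree outside the nodes added by these steps. All sets below are sets of nodes of $\lambda$. Recall that $\sigma+\tau\equiv0$ on every node.

\smallskip\noindent\textbf{Case 1.} The flip is a square flip. Then $\epsilon(i,j)=0$, and no node has $(\sigma,\tau)=(u,v)$. Put
\[
H=\{\sigma=u,\ \tau>v\},\qquad V=\{\tau=v,\ \sigma>u\}.
\]
The path $W$ adds $H$ and then $V$, while $W'$ adds $V$ and then $H$. By Lemma \ref{lem:above}, all of $H$ lies above all of $V$. So the flip adds the inversions $H\times V$ and removes none. By Lemma \ref{lem:weak} the degree does not change, and neither does $d$.

\smallskip\noindent\textbf{Case 2.} The flip is a hexagon flip. Then $j=i+1$, and no node has $(\sigma,\tau)$ equal to $(u,v)$ or $(u+1,v+1)$. Put
\begin{align*}
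H_1&=\{\sigma=u,\ \tau>v\},& H_2&=\{\sigma=u+1,\ \tau>v\},\\
V_1&=\{\tau=v,\ \sigma>u\},& V_2&=\{\tau=v+1,\ \sigma>u\}.
\end{align*}
These sets are disjoint. Call their sizes $h_1,h_2,g_1,g_2$, respectively. The nodes of $H_1$ and $V_2$ have residue $i$, and those of $H_2$ and $V_1$ have residue $j$. The two walks add nodes as follows:
\begin{align*}
W&:\ (u,v)\xrightarrow{\,H_1\,}(u+1,v)\xrightarrow{\,H_2\cup V_1\,}(u+2,v+1)\xrightarrow{\,V_2\,}(u+2,v+2),\\
W'&:\ (u,v)\xrightarrow{\,V_1\,}(u,v+1)\xrightarrow{\,H_1\cup V_2\,}(u+1,v+2)\xrightarrow{\,H_2\,}(u+2,v+2).
\end{align*}
The steps have residues $i,j,i$ and $j,i,j$.

By Lemma \ref{lem:above}, all of $H_1\cup H_2$ lies above all of $V_1\cup V_2$. Hence $T_W$ fills the four sets in the order $H_1,H_2,V_1,V_2$, and $T_{W'}$ fills them in the order $V_1,H_1,V_2,H_2$. No inversion is lost. The new inversions are $H_1\times V_1$, $H_2\times V_1$ and $H_2\times V_2$, so Lemma \ref{lem:weak} gives
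\[
\deg T_{W'}-\deg T_W=h_1g_1-2h_2g_1+h_2g_2 .
\]
The sum $\sum_k\binom{m_k}2$ increases by $h_1g_2-h_2g_1$. Therefore
\[
d(W')-d(W)=(h_1-h_2)(g_1-g_2).
\]

It remains to interpret this product. Let $A\in H_2$. Then $\tau(A)\equiv v$, so $\tau(A)\ge v+e$. The node $A$ is not in column $0$, since otherwise $u+1=(e-1)\tau(A)>(e-1)v$, contrary to \eqref{eq:strict}. Its left neighbour has $\sigma=u$ and $\tau\ge v+1$, so it lies in $H_1$. Conversely, if a node of $H_1$ has its right neighbour in $\lambda$, then that neighbour lies in $H_2$.

Thus $h_1-h_2$ is the number of nodes of $H_1$ which end a row of $\lambda$. By transposition, $g_1-g_2$ is the number of nodes of $V_1$ which end a column. Each node of the first kind is above and to the right of each node of the second kind, so the two are the hand and foot of a hook. By \eqref{eq:balanced}, these hooks are exactly the balanced hooks with label $(u,v)$.
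\end{proof}

\section{Submodules with simple head}\label{section:sub}

For a path $W$, define the graded submodule
\[
N_W=\HH_n1_{\bi_W}S(\lambda)\subseteq S(\lambda).
\]

\begin{lem}\label{lem:local}
Let $W$ be a path.
\begin{enumerate}
\item Every submodule of $S(\lambda)$ having $\bi_W$ as a word contains $N_W$.
\item The head $D_W$ of $N_W$ is simple. It is the only composition factor of $S(\lambda)$ having $\bi_W$ as a word, and $[S(\lambda):D_W]=1$.
\item As a graded composition factor of $S(\lambda)$, it occurs as $D_W\langle d(W)\rangle$.
\end{enumerate}
In particular, $D_W\cong D_{W'}$ implies $d(W)=d(W')$.
\end{lem}

\begin{proof}
Write $\bi=\bi_W$. By Lemma \ref{lem:unique} we have $\dim1_\bi S(\lambda)=m_1!\cdots m_t!$. By Proposition \ref{prop:KLR}(1), a submodule $U$ therefore has $1_\bi U=0$ or $1_\bi U=1_\bi S(\lambda)$. This proves (1).

For the same reason, exactly one factor in a composition series has the word $\bi$. By (1), the idempotent $1_\bi$ kills every proper submodule of $N_W$, so it kills their sum. Hence $N_W$ has a unique maximal submodule, and the quotient has the word $\bi$. This proves (2).

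Permuting the entries of $T_W$ by $x\in\Sigma_{m_1}\times\dots\times\Sigma_{m_t}$ adds $\ell(x)$ inversions, each between nodes of equal residue. So it lowers the degree by $2\ell(x)$. Multiplication by the longest element replaces $\ell(x)$ by $\sum_k\binom{m_k}2-\ell(x)$. Hence the graded dimension of $1_\bi S(\lambda)$ is symmetric about $d(W)$. This space maps isomorphically to the $\bi$-word space of the head of $N_W$, so (3) follows from Proposition \ref{prop:KLR}(2).
\end{proof}

By part (1), $N_W$ is generated by the single basis vector $v_{T_W}$. For the paths $\sx^L\sy^L$ and $\sy^L\sx^L$ the steps add whole ladders, and we are in the setting of James's theorem.

\begin{prop}\label{prop:chain}
If $W'$ is obtained from $W$ by a flip, then $N_{W'}\subseteq N_W$. If it is the hexagon flip at an element of $\LL(\lambda)$, then $N_{W'}\subseteq\rad N_W$.
\end{prop}

\begin{proof}
We have $v_{T_W}\in N_W$. By Proposition \ref{prop:flip} and Lemma \ref{lem:weak}, $\bi_{W'}$ is a word of $N_W$. So $N_{W'}\subseteq N_W$ by Lemma \ref{lem:local}(1).

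At an element of $\LL(\lambda)$ we have $d(W')>d(W)$. The two heads then differ, so the inclusion is proper. Since $N_W$ has simple head, each of its proper submodules lies in its radical.
\end{proof}

\noindent\textbf{Example.} Let $e=3$ and $\lambda=(3,2,1)$. Then $\LL(\lambda)$ is the chain $(3,2)\prec(2,3)$. Paths beginning with $\sx\sx\sy$, $\sx\sy\sx$ and $\sy\sy\sx$ give the words
\[
012201,\qquad 012210,\qquad 021102 .
\]
These word spaces generate a strictly decreasing chain of three submodules.

\section{Loewy lengths}\label{section:loewy}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Choose a sequence of flips from $\sx^L\sy^L$ to $\sy^L\sx^L$. It flips every cell once, so it contains the hexagon flip at each element of $\LL(\lambda)$. By Proposition \ref{prop:chain},
\[
0\ne N_{\sy^L\sx^L}\subseteq\rad^{|\LL(\lambda)|}N_{\sx^L\sy^L}\subseteq\rad^{|\LL(\lambda)|}S(\lambda).\qedhere
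\]
\end{proof}

The passage to projective modules reverses the argument of \cite[Theorem 5.1]{R}.

\begin{cor}\label{cor:proj}
Let $\lambda$ be $e$-regular and $e$-restricted, and put $b=|\LL(\lambda)|$. The projective cover $P$ of $D^\lambda$ has Loewy length at least $2b+1$. If $b\ge2$, then $\operatorname{Ext}^1_{\HH_n}(D^\lambda,D^{m(\lambda')})=0$.
\end{cor}

\begin{proof}
Let $E=D^{m(\lambda')}$, and let $f$ be a primitive idempotent with $fE\neq0$. By Proposition \ref{prop:standard}, $S(\lambda)$ is the only Specht module containing both $D^\lambda$ and $E$. So $\dim fP=[P:E]=1$.

The dual $S^\lambda$ of $S(\lambda)$ is a quotient of $P$ and has simple socle $E$. This socle lies in the non-zero submodule $\rad^bS^\lambda$. Hence $fP\subseteq\rad^bP$, which gives the statement about $\operatorname{Ext}^1$.

Since $P$ is also the injective hull of $D^\lambda$, it contains $S(\lambda)$. This submodule has simple head $E$, so it is generated by $fP$ and lies in $\rad^bP$. Therefore $\rad^{2b}P\supseteq\rad^bS(\lambda)\ne0$.
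\end{proof}

Combining these results with Lemma \ref{lem:count} gives the following.

\begin{cor}\label{cor:w}
Let $\lambda$ be $(e-1)$-regular and $(e-1)$-restricted, of weight $w$. Over any field, $S^\lambda$ has Loewy length at least $w+1$, and its projective cover has Loewy length at least $2w+1$. If $w\ge2$, there is no non-split extension between the head and the socle of $S^\lambda$.
\end{cor}

For example, this applies to every staircase $(k,k-1,\dots,1)$ in every odd characteristic.

\subsection{When the bound is attained}
Say that \emph{James's conjecture holds} for a block if its decomposition numbers equal those of the corresponding block over $\mathbb C$ with the same $e$. This is automatic in characteristic zero. It is true for $w\le4$ in characteristic at least $5$ \cite{Ri,F3,F4}. The next statement is a routine consequence of the grading.

\begin{prop}\label{prop:upper}
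If James's conjecture holds for a block of weight $w$, then its Specht modules have Loewy length at most $w+1$.
\end{prop}

\begin{proof}
The entries of the graded adjustment matrix are bar-invariant and have non-negative coefficients \cite{BK2}. At $q=1$ this matrix is the identity, so it is the identity. The graded decomposition numbers are therefore the polynomials of \cite{LLT}, by \cite{BK2}. These have degree at most $w$, and off the diagonal they lie in $q\mathbb N[q]$.

By graded Brauer reciprocity \cite{HM}, all composition factors of the radical of the projective cover of $D\langle d\rangle$ have shifts greater than $d$. So all factors of $\rad^kS(\lambda)$ have shifts at least $k$, and $\rad^{w+1}S(\lambda)=0$.
\end{proof}

\begin{cor}\label{cor:exact}
Suppose $\lambda$ has weight $w$, that $|\LL(\lambda)|=w$, and that James's conjecture holds for its block. Then $S^\lambda$ has Loewy length exactly $w+1$.
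\end{cor}

\section{A lower bound on the composition lengths}\label{section:bound}

\subsection{Distinct composition factors}
The degree separates the modules $D_W$ along a chain of flips. To separate them for incomparable paths, we splice the paths together.

\begin{prop}\label{prop:distinct}
If $D_W\cong D_{W'}$, then $I(W)=I(W')$.
\end{prop}

\begin{proof}
Write $D=D_W$. Let $U$ be an initial segment of $W$, whose expansion has steps of residues $i_1,\dots,i_k$. Put $\pi_U=\pi_{i_k}\cdots\pi_{i_1}$.

The module $D$ has the word $\bi_W$. By Lemma \ref{lem:unique}, none of its words begins with $i_1^{m_1}\cdots i_{k-1}^{m_{k-1}}i_k^{m_k+1}$. By induction on $k$, the words of $\pi_UD$ are therefore exactly the $\bj$ such that $i_1^{m_1}\cdots i_k^{m_k}\bj$ is a word of $D$. The same holds for initial segments of $W'$.

Say that $W$ and $W'$ \emph{meet at time $j$} if their initial segments $U$ and $U'$ of length $j$ contain equally many letters $\sx$. Then $U$ and $U'$ are related by flips and inverse flips. So $\pi_UD\cong\pi_{U'}D$, by Propositions \ref{prop:flip} and \ref{prop:crystal}.

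Let $W_j$ be the path which follows $W$ up to time $j$ and $W'$ afterwards. The part of $\bi_{W'}$ after $U'$ is a word of $\pi_{U'}D$, and hence of $\pi_UD$. Thus $\bi_{W_j}$ is a word of $D$. By Lemma \ref{lem:local} we get $D_{W_j}\cong D$ and $d(W_j)=d(W)$.

Now let $j<j'$ be consecutive meeting times. The paths $W_j$ and $W_{j'}$ agree outside this interval and do not cross within it. So one is obtained from the other by a sequence of flips. Since $d(W_j)=d(W_{j'})$, Proposition \ref{prop:flip} shows that none of these flips is at an element of $\LL(\lambda)$. Hence $I(W_j)=I(W_{j'})$. As $W_0=W'$ and $W_{2L}=W$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Choose one path $W$ for each order ideal of $\LL(\lambda)$. The modules $D_W$ are pairwise non-isomorphic by Proposition \ref{prop:distinct}. Each has multiplicity one by Lemma \ref{lem:local}.
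\end{proof}

Labels $(u,v)$ with the same difference $u-v$ have cells with the same difference $\xi-\eta$, so they form an antichain. This gives the following.

\begin{cor}\label{cor:cube}
If $k$ elements $(u,v)$ of $\LL(\lambda)$ have the same difference $u-v$, then $S^\lambda$ has at least $2^k$ composition factors of multiplicity one.
\end{cor}

\subsection{Almost all Specht modules}
\begin{thm}\label{thm:typical}
There is $c>0$, depending only on $e$, such that the following holds for a proportion of the partitions $\lambda$ of $n$ which tends to $1$ as $n\to\infty$. Over every field, $S^\lambda$ has Loewy length at least $cn$ and has at least $2^{c\sqrt n}$ composition factors of multiplicity one.
\end{thm}

\begin{proof}
We use Fristedt's model \cite{Fr}. Put $x=\exp(-\pi/\sqrt{6n})$. Independently for each $k\ge1$, give $\lambda$ exactly $j$ parts equal to $k$ with probability $(1-x^k)x^{kj}$. Conditioned on $|\lambda|=n$, the partition is uniform, and this event has probability of order $n^{-3/4}$.

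Call an event \emph{likely} if it fails with probability $O(\exp(-c'\sqrt n))$ for some $c'>0$. It is enough to show that the conclusion is likely.

Trace the boundary of $\lambda$ from the north-east to the south-west. At the lattice point $(r,k)$ the boundary steps down with probability $x^k$, and otherwise steps left, independently of the past. A down step from $(r,k)$ passes the end $(r,k-1)$ of a row. For $r>0$, a left step passes the end $(r-1,k-1)$ of a column.

Let $K=\lfloor\sqrt{6n}\log2/\pi\rfloor$, so that $x^K\to1/2$. Let $M=\lfloor\delta\sqrt n\rfloor$, where $\delta>0$ is a constant so small that, for large $n$,
\[
0.9\le\frac{x^k}{1-x^k}\le1.1\qquad\text{whenever }|k-K|\le5M .
\]
In this range each kind of step has probability at least $0.4$.

Cut the boundary between $k=K+5M$ and $k=K-5M$ into ten arcs of width $M$. By Chernoff's bound, it is likely that every arc has between $0.8M$ and $1.2M$ down steps. Call this event $\Omega$. On $\Omega$, a hook with its hand on the first arc and its foot on the last has $8M\le a\le10M$ and $6.4M\le l\le12M$. Thus $a<2l$ and $l<2a$. Such a hook is balanced as soon as its label satisfies $u+v\equiv-1$.

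On the first arc, give $(r,k)$ the \emph{height} $\sigma(r,k-1)$. A left step lowers the height by $1$. A down step raises it by $e-1$, and passes a row end at which $\sigma$ equals the height before the step. On $\Omega$ the height rises by at least $0.6M$ along the arc.

Let $R=\lfloor M/4e\rfloor$. We make one trial for each of the first $R$ multiples $u$ of $2e$ which exceed the initial height. The trial begins when the height is first at least $u$; it is then at most $u+e-2$. The trial ends after the next down step, or earlier if the height falls below $u$. It \emph{succeeds} if it ends with a down step taken from height $u$. We also count it as a success if it has not ended within the arc.

The height stays below $u+2e$ during a trial, so the trials do not overlap. Each succeeds with conditional probability at least $\rho=0.4^{\,e}$, whatever happened before. So it is likely that at least $\rho R/2$ trials succeed. On $\Omega$, and for large $n$, all the trials end within the arc. Hence it is likely that $\sigma$ takes at least $\rho R/2$ distinct values $u\equiv0$ at row ends on the first arc, all within an interval of length $M/2$.

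On the last arc use the height $-\tau(r-1,k-1)$. A down step lowers it by $1$ and a left step raises it by $e-1$. On $\Omega$ it rises by at least $0.8M$. Repeat the argument with the two kinds of step interchanged, and with target heights congruent to $1$ modulo $2e$. It is likely that $\tau$ takes at least $\rho R/2$ distinct values $v\equiv-1$ at column ends on the last arc, all within an interval of length $M/2$.

All the resulting pairs $(u,v)$ lie in $\LL(\lambda)$. There are at least $(\rho R/2)^2$ of them, which is of order $n$. Their differences $u-v$ take at most $M+1$ values, so some difference is shared by a number of them of order $\sqrt n$. Now apply Theorem \ref{thm:main}(1) and Corollary \ref{cor:cube}.
\end{proof}

There are only $\exp(O(\sqrt n))$ simple $\HH_n$-modules, so the second estimate is best possible up to the value of $c$. In characteristic zero the same is true of the first, by Proposition \ref{prop:upper}.

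\section{Conclusion and future research}\label{section:conclude}

Every Specht module, in any block and any odd characteristic, contains the submodules $N_W$. They have simple heads of multiplicity one, they decrease under flips, and the heads of $N_W$ and $N_{W'}$ differ whenever $I(W)\ne I(W')$. This gives the lower bound $w+1$ in every weight for partitions which are $(e-1)$-regular and $(e-1)$-restricted, and a lower bound linear in $n$ for almost all partitions.

We have not proved the bound $w+1$ for every partition which is $e$-regular and $e$-restricted. Such a partition has $w$ balanced hooks, but two of them can share a label if consecutive parts of $\lambda$ or of $\lambda'$ differ by exactly $e-1$. For example, take $e=p=3$ and $\lambda=(4,2,1)$. Both balanced hooks have label $(3,2)$, so Theorem \ref{thm:main} gives the bound $2$, while the Loewy length is $3$ by \cite{CT1}. For the same reason, Corollary \ref{cor:exact} does not recover every case of Rosas's theorem in weight $3$.

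By Proposition \ref{prop:flip}, a label shared by $k$ hooks raises the degree by $k$. Does the corresponding flip always satisfy $N_{W'}\subseteq\rad^kN_W$? A positive answer would replace $|\LL(\lambda)|$ in Theorem \ref{thm:main}(1) by the number of balanced hooks, and would settle the remaining cases. It would also be useful to have a direct rule, in the manner of regularisation, for the $e$-regular partition which labels $D_W$.

\end{document}
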